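\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{parskip,fullpage,hyperref}

\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
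\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The optimal remainder in Ohm's law for Hall currents\\ in interacting fermion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider interacting fermions on $\Z^2$ that start in a gapped ground state and are driven by slowly raising a potential step of height $\eps$. Teufel and Wesle showed that the current along the step is linear in $\eps$ up to $\mO(\eps^\infty)$. We determine the optimal form of this remainder. For finite-range interactions it is at most $\exp(-c\,\eps^{-3/4})$, for stretched exponentially long times, and we construct a finite-range model for which the exponent $3/4$ is attained. For interactions that decay like $\e^{-\zeta(r)}$ in the diameter $r$ of their support, the optimal remainder is $\exp(-c\,\zeta(\eps^{-1/2}))$. This covers every super-polynomially decaying interaction. Only the unperturbed system is assumed to be gapped, and our examples show that arbitrarily small steps can close the gap.
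\end{abstract}

\section{Introduction}

The Hall conductance is defined as a derivative at zero voltage, but it is measured at finite voltage. The precision of the quantum Hall effect therefore depends on how accurately the Hall current obeys Ohm's law. For gapped systems all power-law corrections are known to vanish. This was shown for Laughlin's charge pump in \cite{KS,BDFL}, and with the help of non-equilibrium almost-stationary states (NEASS) \cite{T20,BTW} in \cite{MM,WMMMT,TW}. These results give no rate beyond all orders and do not decide whether the response is exactly linear. In this paper we determine the size of the corrections in the infinite-volume setting of Teufel and Wesle \cite{TW}.

Let $H$ be a super-polynomially decaying interaction on $\Z^2$ with a gapped ground state $\w_0$. Let $\La_1$ and $\La_2$ be the charges of the right and the upper half-plane. The main theorem of \cite{TW} says that the additional current into the upper half-plane, in a NEASS for $H+\eps\La_1$, is
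\begin{equation}\label{eq:TW}
 \Delta J_\eps=\eps\,\sigma+\mO(\eps^\infty)\,,\qquad \sigma=\w_0\big(\i[\La_2^{\mathrm{OD}},\La_1^{\mathrm{OD}}]\big)\,,
\end{equation}
where $\La_j^{\mathrm{OD}}$ is the off-diagonal part of $\La_j$. A NEASS is itself specified only up to $\mO(\eps^\infty)$. To resolve the remainder we therefore work with the state that the NEASS approximates. This is the solution $\w_t$ of the Schr\"odinger equation for
\[
 H+\eps\,\chi(\eta t)\,\La_1\,,
\]
where $\chi$ is a Gevrey switching function. Let $\Delta J_{\eps,\eta}(t)$ be the additional current in this state at a time $t\geq\eta^{-1}$, when the switching is complete.

Let us describe our results when $\eta$ is a sufficiently high power of $\eps$.
\begin{itemize}
\item If $H$ has finite range, or decays exponentially in both the diameter and the cardinality of the support, then (Theorem~\ref{thm:main})
\begin{equation}\label{eq:intro1}
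 |\Delta J_{\eps,\eta}(t)-\eps\,\sigma|\leq C\,t^p\,\exp\big(-c\,\eps^{-3/4}\big)\,.
\end{equation}
\item Every interaction admitted in \cite{TW} decays like $\e^{-\zeta(\diam M)}$ for some concave $\zeta$ that grows faster than the logarithm. For such an interaction (Theorem~\ref{thm:main})
\begin{equation}\label{eq:intro2}
 |\Delta J_{\eps,\eta}(t)-\eps\,\sigma|\leq C\,t^p\,\exp\big(-c\,\zeta(\eps^{-1/2})\big)\,.
\end{equation}
\item Both rates are optimal up to the value of $c$, the second one for every $\zeta$. They are attained already at times $t\leq2\eta^{-1}$ (Theorem~\ref{thm:sharp}).
\end{itemize}
The upper bounds hold for all the cone-like regions of \cite{TW}. By the last item, Ohm's law is in general not exact, and even for finite-range interactions the corrections need not be as small as the Landau--Zener rate $\e^{-c/\eps}$. The examples also disprove the expectation, stated in \cite{TW}, that a sufficiently small step leaves the gap open (Remark~\ref{rem:gap}). They are not periodic, and each of them attains the bound along a sequence $\eps_k\to0$. We do not know whether periodic systems obey better bounds.

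The exponent $3/4$ arises as follows. For an accuracy of $\e^{-m}$ one needs $m$ orders of perturbation theory on pieces of the step of length about $m$. We smear such a piece over a width $w$. The difference between the sharp and the smeared step is an operator of norm about $\eps mw$. The smeared step has a much larger norm, but its Dirichlet energy is only of order $m/w$. Charge conservation and the gap imply that, during $m$ orders, it behaves like an operator of norm $\eps m\sqrt{m/w}$. For $w=m^{1/3}$ both quantities equal $\eps m^{4/3}$, and this must be small compared to the gap. The pieces are then joined by a unitary circuit of depth four, which shows that $\w_t$ is stationary up to $\e^{-cm}$. The final step from stationarity to the current is the computation of \cite{TW}, including their Chern--Simons lemma.

Finally, let us compare with earlier work on rates beyond all orders. Exponential estimates in the adiabatic theorem for a fixed system go back to \cite{JP,Nenciu}. The many-body adiabatic theorems of \cite{BDF,T20,BTW} hold to every finite order, and steps towards exponential estimates are taken in \cite{Maier}. Exponentially or almost exponentially long lifetimes are known for perturbations of on-site Hamiltonians with integer spectrum \cite{ADHH,Gallone}. The closest result for general gapped systems is that of Yin and Lucas \cite{YL}, which does not concern the Hall current. For interactions that decay exponentially in the diameter, and for arbitrary local perturbations, they obtain in two dimensions the lifetime $\exp(\eps^{-a})$ for every $a<1/3$. For a potential step we obtain $a=1/2$ in that class and $a=3/4$ for finite range.

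Several tools are adapted from other contexts. Imaginary gauge transformations were applied to gapped many-body systems by Koma \cite{Koma}, and a bound on charge fluctuations by the Dirichlet energy appears in \cite{Tasaki}. The passage from a gap to exponential moments is that of Aida and Stroock \cite{AS}. Our circuit is a time-dependent version of quasi-adiabatic continuation \cite{HW}, which was applied to one local perturbation at a time by Osborne \cite{Osborne}. The finite-range example combines a Feynman--Kitaev clock \cite{KSV} with a variant of Rubinstein's model of a reptating polymer \cite{Rubinstein}.

\section{Mathematical setup}

We use the framework of \cite{TW}. Let $\mA$ be the CAR algebra over $\ell^2(\Z^2,\C^n)$, let $\mA_M$ be the subalgebra of a set $M\subseteq\Z^2$, and let $n_x$ be the number operator at $x$. Distances refer to the maximum norm, and $B_k(x)$ is the box of radius $k$ around $x$. With the tracial conditional expectations $\mathbb{E}_M\colon\mA\to\mA_M$ we set
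\[
 \norm{A}_{\nu,x}:=\norm{A}+\sup_{k\in\N_0}\,(1+k)^\nu\norm{A-\mathbb{E}_{B_k(x)}A}\,.
\]
The gauge-invariant $A$ for which all these norms are finite form the space $D_\infty$.

An interaction $H$ assigns a self-adjoint gauge-invariant $H(M)\in\mA_M$ to every finite set $M$. It lies in $B_\infty$ if
\[
 \norm{H}_\nu:=\sup_x\sum_{M\ni x}(1+\diam M)^\nu\norm{H(M)}<\infty\qquad\text{for all }\nu\in\N_0\,.
\]
Its Liouvillian is $\mL_HA=\sum_M[H(M),A]$. As in \cite[Definition~2.5]{TW}, one point of each $M$ is called its center, and $h_x$ is the sum of all $H(M)$ with center $x$. For a bounded real function $v$ we write $\La_v$ for the on-site interaction with terms $v(x)n_x$. An interaction with finitely many terms is identified with their sum.

\begin{definition}
A \emph{decay profile} is a continuous, concave, increasing function $\zeta\colon[0,\infty)\to[0,\infty)$ with $\zeta(0)=0$ and $\zeta(r)/\log r\to\infty$ as $r\to\infty$. We write $H\in B_\zeta$ if
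\begin{equation}\label{eq:Bzeta}
 \sup_x\sum_{M\ni x}\e^{\zeta(\diam M)}\norm{H(M)}<\infty\,.
\end{equation}
We call $H$ \emph{short-range} if $\sup_x\sum_{M\ni x}\e^{a(\diam M+|M|)}\norm{H(M)}<\infty$ for some $a>0$. In that case $H\in B_\zeta$ with $\zeta(r)=ar$. The \emph{rates} of these classes are
\[
 \kappa(\eps):=\zeta(\eps^{-1/2})\ \text{ for }B_\zeta\,,\qquad \kappa(\eps):=\eps^{-3/4}\ \text{ for the short-range class}\,.
\]
\end{definition}

\begin{remark}\label{rem:union}
The union of the classes $B_\zeta$ is $B_\infty$. Indeed, for $H\in B_\infty$ take $\zeta(r)=\sum_{\nu\geq1}\log(1+r/R_\nu)$ with $R_\nu\geq2^\nu(1+\norm{H}_\nu)$. Expanding the product $\e^{\zeta}$ bounds \eqref{eq:Bzeta} by $(1+\norm{H}_0)\prod_\nu(1+2^{-\nu})$.
\end{remark}

\begin{definition}
A \emph{generalized step function} is a bounded function $f\colon\R^2\to\R$ that equals $1$ on an open cone $C_1$, bounded by two distinct rays, and equals $0$ on a translate $C_0$ of $\R^2\setminus\overline{C_1}$ that is disjoint from $C_1$. We set $\Gamma_f:=\R^2\setminus(C_0\cup C_1)$. Two such functions $f$ and $g$ are \emph{transversal} if their four rays have different directions.
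\end{definition}

The set $\Gamma_f$ lies within a bounded distance of the two rays. For transversal $f$ and $g$ we thus have
\begin{equation}\label{eq:transversal}
 (1+\dist(x,\Gamma_f))\,(1+\dist(x,\Gamma_g))\geq c\,(1+|x|)\,.
\end{equation}
The indicator functions of $\{x_1\geq0\}$ and $\{x_2\geq0\}$ are transversal and give $\La_1$ and $\La_2$.

Fix $f$ and a continuous function $s\colon\R\to[0,1]$. For $\norm{v}_\infty\leq\norm{f}_\infty$ let $\alpha^v_{t,t'}$ be the cocycle of automorphisms with $\partial_{t'}\alpha^v_{t,t'}=\alpha^v_{t,t'}\,\i\mL_{H+s(t')\La_v}$, and let $\tau_t:=\alpha^0_{0,t}$. Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
 \alpha^f_{0,t}-\alpha^v_{0,t}=\int_0^t s(u)\,\alpha^v_{0,u}\,\i\mL_{\La_{f-v}}\,\alpha^f_{u,t}\,\dd u\qquad\text{on }D_\infty\,.
\end{equation}
The constants in the next two lemmas do not depend on $s$ or $v$.

\begin{lemma}[{\cite[Lemmas 2.3, 2.7, 2.9, A.4]{TW}}]\label{lem:basic}
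Let $H\in B_\infty$ and $\nu,k\in\N_0$. There are $C,p,\nu'$ such that for all $A,B\in D_\infty$ and $x,y\in\Z^2$:
\begin{itemize}
\item[\rm(i)] $\norm{[A,B]}_{\nu,x}\leq C(1+|x-y|)^{-k}\norm{A}_{\nu+k,y}\norm{B}_{\nu+k,x}$.
\item[\rm(ii)] $\mL_HA=\sum_z[h_z,A]$ and $\norm{\mL_HA}_{\nu,x}\leq C\norm{A}_{\nu',x}$. Also $\norm{h_x}_{\nu,x}\leq C$.
\item[\rm(iii)] $\norm{\alpha^v_{t,t'}A}_{\nu,x}\leq C(1+|t-t'|)^p\norm{A}_{\nu,x}$.
\item[\rm(iv)] $\norm{\mL_{\La_f}A}_{\nu,x}\leq C(1+\dist(x,\Gamma_f))^{-k}\norm{A}_{\nu+k+3,x}$.
\end{itemize}
\end{lemma}

For a finite set $Z$ let $\alpha^{v,Z}$ be generated by those terms of $H+s\La_v$ that are supported in $Z$.

\begin{lemma}\label{lem:LR}
Let $H\in B_\zeta$. There are $C,c_1$ such that for finite sets $X\subseteq Z$ and $A\in\mA_X$
\[
 \norm{\alpha^v_{t,t'}A-\alpha^{v,Z}_{t,t'}A}\leq C\,|X|\,\norm{A}\,\e^{c_1|t-t'|-\zeta(\dist(X,Z^c))/2}\,.
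\]
\end{lemma}
\begin{proof}
Since $\zeta$ is subadditive, $F(x):=(1+|x|)^{-3}\e^{-\zeta(|x|)/2}$ satisfies $F*F\leq CF$. Moreover, $\sum_{M\ni x,y}\norm{H(M)}\leq CF(x-y)$. The Lieb--Robinson bound \cite[Theorem 3.1]{NSY} gives
\[
 \norm{[H(M),\alpha^{v,Z}_{u,t'}A]}\leq C\e^{C|u-t'|}\norm{A}\norm{H(M)}\sum_{x\in X,\,y\in M}F(x-y)\,.
\]
The sum over $M\not\subseteq Z$ is at most $C\e^{C|u-t'|}\norm{A}\sum_{x\in X,z\notin Z}F(x-z)$. Now apply Duhamel's formula.
\end{proof}

\section{Driven gapped systems}

\begin{definition}
A state $\w_0$ is a \emph{gapped ground state} of $H$, with gap $\gamma>0$, if all local $A$ satisfy
\[
 \w_0(A^*\mL_HA)\geq\gamma\big(\w_0(A^*A)-|\w_0(A)|^2\big)\,.
\]
A \emph{switching function} of order $\varsigma>1$ is a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, and $\norm{\chi^{(k)}}_\infty\leq C_\chi^k\,k!^{\varsigma}$ for all $k$.

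A \emph{driven gapped system} $(\w_0,H,f,\chi)$ with rate $\kappa$ consists of an interaction $H$ in a class with rate $\kappa$, a gapped ground state, a generalized step function and a switching function. For $\eps,\eta\in(0,1]$ we set
\[
 s(t):=\eps\,\chi(\eta t)\,,\qquad \w_t:=\w_0\circ\alpha^f_{0,t}\,.
\]
If $g$ is transversal to $f$, the additional current is
\begin{equation}\label{eq:current}
 \Delta J_{\eps,\eta}(t):=\sum_{x\in\Z^2}(\w_t-\w_0)\big(\i[H,\La_g]_x\big)\,,\qquad \i[H,\La_g]_x=-\i\mL_{\La_g}h_x\,.
\end{equation}
\end{definition}

From now on, positive constants $C,c,p$ may change from line to line, but never depend on $\eps$, $\eta$ or $t$.

To define the Hall conductance, choose a bounded odd function $W$ that decays faster than any power and satisfies $\widehat W(k)=-\i/(\sqrt{2\pi}k)$ for $|k|>\gamma$. For an automorphism $\alpha$ of the form $\alpha^v_{0,t}$ put
\[
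 \mK_g^\alpha:=\i\,\alpha^{-1}\int_\R\dd u\,W(u)\,\tau_u\,\alpha\,\mL_{\La_g}\,\alpha^{-1}\,.
\]
The operators $\mK^\alpha_gh_y$ are the quasi-local terms of the off-diagonal part $\La_g^{\mathrm{OD}\alpha}$ of \cite{TW}.

\begin{lemma}[{\cite[Lemmas 4.5 and B.3]{TW}}]\label{lem:OD}
Let $\w_\alpha:=\w_0\circ\alpha$.
\begin{itemize}
\item[\rm(i)] $\w_\alpha(\mL_{\La_g}A)=\sum_y\w_\alpha([\mK^\alpha_gh_y,A])$ for every generalized step function $g$ and all $A\in D_\infty$.
\item[\rm(ii)] If $f$ and $g$ are transversal, then $\sigma:=\sum_{x,y}\w_\alpha(\i[\mK^\alpha_gh_x,\mK^\alpha_fh_y])$ converges absolutely and does not depend on $\alpha$.
\end{itemize}
\end{lemma}

Taking $\alpha=\mathrm{id}$ shows that $\sigma$ is the coefficient $\w_0(\i[\La_g^{\mathrm{OD}},\La_f^{\mathrm{OD}}])$ of \cite[Theorem 5.1]{TW}.

\section{Almost stationarity and resonant cells}

This section states the two propositions on which the main results rest. The first is a quantitative version of the defining property of a NEASS, for the actual state of the system. It is proved in Appendices~\ref{app:adiabatic} and~\ref{app:circuit}.

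\begin{proposition}\label{prop:stat}
For a driven gapped system with rate $\kappa$ there are $C,c,p,\nu$ such that
\[
 |\w_t(\mL_{H+\eps\La_f}A)|\leq C\,t^p\,\e^{-c\min\{\kappa(\eps),\,\eta^{-1/\varsigma}\}}\,\norm{A}_{\nu,x}
\]
for all $\eps,\eta\in(0,1]$, $t\geq\eta^{-1}$, $x\in\Z^2$ and $A\in D_\infty$.
\end{proposition}

The second provides finite gapped systems, called cells, that a step of height $\eps$ brings into resonance. It is proved in Appendix~\ref{app:cell}. Throughout the paper $\delta:=\e^{-4}/360$.

\begin{proposition}\label{prop:cell}
Let $n=4$, and let $\kappa$ be the rate of the short-range class or of a class $B_\zeta$. For every sufficiently small $\eps$ there are $\mu\in(0,1]$, an integer $\ell\in[\eps^{-1/2},C\eps^{-3/4}]$ and an interaction $H_G$ on a set $G\subseteq\{\ell\leq|x|\leq2\ell\}$ with the following properties.
\begin{itemize}
\item[\rm(a)] In the short-range case, all terms of $H_G$ have diameter at most $3$ and norm at most $C$. In the other case, the expression \eqref{eq:Bzeta} is at most $C$.
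\item[\rm(b)] The Fock space of $G$ has a subspace $\mH'\oplus\mH''$ of fixed particle number, invariant under $H_G$, $\La_1$ and $\La_2$, on which
\[
 H_G=H'\oplus H''-\mu(\Theta+\Theta^*)\,,\qquad\La_1=\mathrm{const}-Q\,,\qquad\La_2=\mathrm{const}+2\Pi\,.
\]
Here $\Theta\colon\mH'\to\mH''$ is a contraction, $\Pi$ is the projection onto $\mH''$, $[Q,\Pi]=0$ and $\eps\norm{Q}\leq96$.
\item[\rm(c)] The lowest eigenvalue of $H'$ is simple and at most $1$, and the gap above it is at least $192/\delta$. The second eigenvalue of $H_G$ on the whole Fock space, counted with multiplicity, is at least $2$.
\item[\rm(d)] $H'-\eps Q$ and $H''-\eps Q$ have the same lowest eigenvalue $E$, with normalized eigenvectors $\Psi'$ and $\Psi''$. On the orthogonal complement of $\Psi''$ one has $H''-\eps Q\geq E+1/\ell$.
\item[\rm(e)] With $b:=|\langle\Psi'',\Theta\Psi'\rangle|$ one has $\mu/b^2=\mO(\eps^\infty)$ and $\mu\geq\e^{-C\kappa(\eps)}$.
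\end{itemize}
\end{proposition}

By (b) and (c), $H_G$ has a unique ground state. It lies in $\mH'\oplus\mH''$, and the gap is at least $1$.

\section{Main results}

Our first theorem bounds the deviation from Ohm's law. By Remark~\ref{rem:union} it applies to every interaction and every pair of step functions covered by \cite[Theorem 5.1]{TW}.

\begin{theorem}\label{thm:main}
Let $(\w_0,H,f,\chi)$ be a driven gapped system and let $g$ be transversal to $f$. Let $\kappa(\eps)=\eps^{-3/4}$ if $H$ is short-range, or $\kappa(\eps)=\zeta(\eps^{-1/2})$ if $H\in B_\zeta$. There are $C,c,p>0$ such that for all $\eps,\eta\in(0,1]$ and $t\geq\eta^{-1}$ the sum \eqref{eq:current} converges absolutely and
\[
 |\Delta J_{\eps,\eta}(t)-\eps\,\sigma|\leq C\,t^p\Big(\e^{-c\,\kappa(\eps)}+\e^{-c\,\eta^{-1/\varsigma}}\Big)\,.
\]
\end{theorem}
\begin{proof}
Call a linear map $\mathcal T$ on $D_\infty$, depending on $\eps,\eta,t$, \emph{localized at} $\Gamma\subseteq\R^2$ if for every $\nu$ there are $C,p,\nu'$ with
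\[
 \norm{\mathcal TA}_{\nu,y}\leq C\,t^p\,(1+\dist(y,\Gamma))^{-\nu}\norm{A}_{\nu',y}\qquad\text{for all }y\text{ and }A\,.
\]
Call it \emph{tame} if it is localized at $\R^2$. Composition with tame maps preserves localization. By \eqref{eq:transversal}, the composition of a map localized at $\Gamma_f$ with one localized at $\Gamma_g$ is localized at $\{0\}$.

Write $\alpha:=\alpha^f_{0,t}$ and $\tau:=\tau_t$. By Lemma~\ref{lem:basic} the maps $\alpha^{\pm1}$, $\tau^{\pm1}$ and $\int W(u)\tau_u\,\dd u$ are tame, so $\mK_g^\alpha$ and $\mK_g^\tau$ are localized at $\Gamma_g$. By \eqref{eq:duhamel} with $v=0$, the maps $\alpha-\tau$ and $\alpha^{-1}-\tau^{-1}=\alpha^{-1}(\tau-\alpha)\tau^{-1}$ are localized at $\Gamma_f$. Replacing the three automorphisms in $\mK_g^\alpha$ one at a time shows that $\mK^\alpha_g-\mK^\tau_g$ is localized at $\{0\}$.

Let $K_y:=\mK_g^\alpha h_y$ and $K_y^0:=\mK^\tau_gh_y$. Since $\w_0\circ\tau=\w_0$, Lemma~\ref{lem:OD}(i) shows that the term with index $x$ in \eqref{eq:current} equals $\sum_yj_{xy}$, where
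\begin{align*}
 j_{xy}&:=\w_t(\i[h_x,K_y])-\w_0(\i[h_x,K_y^0])\\
 &\phantom{:}=\w_t\big(\i[h_x,K_y-K^0_y]\big)+\w_0\big((\alpha-\tau)\,\i[h_x,K^0_y]\big)\,.
\end{align*}
The second line and Lemma~\ref{lem:basic}(i) give $|j_{xy}|\leq Ct^p(1+|x-y|)^{-3}(1+|y|)^{-6}$. This proves absolute convergence and allows us to sum over $x$ first. Because $\w_0\circ\mL_H=0$, we have $\sum_xj_{xy}=\w_t(\i\mL_HK_y)$. The two parts of Lemma~\ref{lem:OD} give $\sigma=-\sum_y\w_t(\i\mL_{\La_f}K_y)$. As in \cite{TW} we arrive at
\begin{equation}\label{eq:identity}
 \Delta J_{\eps,\eta}(t)-\eps\,\sigma=\sum_{y\in\Z^2}\w_t(\i\mL_{H+\eps\La_f}K_y)\,.
\end{equation}
Each term is at most $Ct^p(1+|y|)^{-6}$, by the bound on $j_{xy}$ and because $\mL_{\La_f}\mK^\alpha_g$ is localized at $\{0\}$. By Proposition~\ref{prop:stat} it is also at most $Ct^p\e^{-c\min\{\kappa(\eps),\eta^{-1/\varsigma}\}}$. Summing the geometric mean of the two bounds over $y$ proves the theorem.
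\end{proof}

Concavity of $\zeta$ implies $\kappa(\eps)\leq C\eps^{-3/4}$ in all cases. For $\eta\leq\eps^{3\varsigma/4}$ the theorem thus gives \eqref{eq:intro1} and \eqref{eq:intro2}. The second theorem shows that these rates cannot be improved, not even along a sequence of values of $\eps$.

\begin{theorem}\label{thm:sharp}
Let $\La_f=\La_1$, $\La_g=\La_2$ and $n=4$. Fix the short-range class or a class $B_\zeta$, with rate $\kappa$, and a set $\mathcal E\subseteq(0,1]$ that accumulates at $0$. There are an interaction $H$ in this class, of finite range in the first case, a gapped ground state $\w_0$, a constant $C$ and a sequence $\eps_k\to0$ in $\mathcal E$ with the following property. For every switching function of order $\varsigma$, every $N\geq2\varsigma$ and all sufficiently large $k$,
\[
 \sup_{\eta^{-1}\leq t\leq2\eta^{-1}}|\Delta J_{\eps,\eta}(t)-\eps\,\sigma|\geq\e^{-C\kappa(\eps)}\qquad\text{for }\eps=\eps_k\,,\ \eta=\eps_k^N\,.
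\]
\end{theorem}
\begin{proof}
Take the cells $G_k$ of Proposition~\ref{prop:cell} for a sequence $\eps_k\in\mathcal E$ that decreases so fast that
\[
 \ell_{k+1}>2\ell_k\,,\qquad192\,\eps_{k+1}\leq\delta\,\eps_k\,,\qquad\mu_{k+1}\leq\mu_k^3/2\,.
\]
The cells are then disjoint. Let $H$ consist of all $H_{G_k}$ and of the terms $n_x$ on the remaining sites. The product $\w_0$ of the ground states of these pieces is a gapped ground state with $\gamma=1$. The cells evolve independently. If $\mathsf p_j(t)$ denotes the expectation of $\Pi$ in the $j$th cell, then (b) gives
\[
 \Delta J_{\eps,\eta}(t)=2\sum_j\dot{\mathsf p}_j(t)\,.
\]
Fix a large $k$, drop the index $k$ from $\eps,\ell,\mu,b$, and put $t_0:=\eta^{-1}$. Let $\vartheta$ be the convolution of $L:=\lfloor t_0/4\ell\rfloor$ copies of $(4\ell)^{-1}1_{[0,4\ell]}$. It is a probability density on $[0,t_0]$ with $\norm{\vartheta'}_1,\norm{\vartheta''}_1\leq1$. Since $L\geq c\eps^{-5/4}$ and $\mu\geq\exp(-C\eps^{-3/4})$,
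\begin{equation}\label{eq:filter}
 \Big|\int\vartheta''(u)\,\e^{-\i\nu u}\,\dd u\Big|\leq\nu^2(2\ell\nu)^{-L}\leq2^{-L}\leq\mu^3\qquad\text{for }\nu\geq1/\ell\,.
\end{equation}
Integration by parts gives
\begin{equation}\label{eq:test}
 \int\vartheta'(u)\big(\Delta J_{\eps,\eta}(t_0+u)-\eps\sigma\big)\,\dd u=-2\sum_jI_j\,,\qquad I_j:=\int\vartheta''(u)\,\mathsf p_j(t_0+u)\,\dd u\,.
\end{equation}

For $j>k$ we use $|\dot{\mathsf p}_j|\leq2\mu_j$ and obtain $\sum_{j>k}|I_j|\leq2\mu^3$.

For $j<k$ we apply Lemma~\ref{lem:adiabatic} with $\mY=\{0\}$, $\gamma=1$ and $m=\lfloor c\,\eta^{-1/\varsigma}\rfloor$. Its hypothesis holds by \eqref{eq:gevrey} and because $2\eps\norm{Q_j}\leq\delta$. Hence $\mathsf p_j$ is constant on $[t_0,2t_0]$ up to $Ct_0\e^{-4m}$. Since $m\geq c\eps^{-2}$ and $k\leq\eps^{-1}$, we get $\sum_{j<k}|I_j|\leq\mu^3$.

It remains to treat the $k$th cell. Let $\psi(t)$ be its state vector, evolved with $H_G-s(t)Q$. By (b) and (c), $\psi(0)$ is within $C\mu$ of a ground state of $H'$. Omitting the coupling $\mu(\Theta+\Theta^*)$ changes the evolution by $\mO(\mu t_0)$. Lemma~\ref{lem:adiabatic}, now with $\gamma=192/\delta$, applies to $H'-s(t)Q$. With a suitable choice of phase it follows that
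\[
 \norm{\e^{\i Eu}\psi(t_0+u)-\Psi'}\leq C\mu t_0\qquad\text{for }0\leq u\leq t_0\,.
\]
Thus $a(u):=\e^{\i Eu}\,\Pi\psi(t_0+u)$ is of order $\mu t_0$ and satisfies
\[
 \i\dot a=(H''-\eps Q-E)\,a-\mu\,\Theta\Psi'+\mO(\mu^2t_0)\,.
\]
Let $\tilde a$ solve this equation without the error term, with $\tilde a(0)=a(0)$. Then $\norm{a-\tilde a}\leq C\mu^2t_0^2$, and so $\mathsf p_k(t_0+u)=\norm{\tilde a(u)}^2+\mO(\mu^3t_0^3)$.

We expand $\tilde a$ in eigenvectors of $H''-\eps Q-E$. The component along $\Psi''$ is affine in $u$, with slope of modulus $\mu b$. Every other eigenvalue $\nu$ is at least $1/\ell$, and the corresponding component is $d_\nu+\e^{-\i\nu u}(a_\nu(0)-d_\nu)$ with $d_\nu=\mu(\Theta\Psi')_\nu/\nu$. Therefore
\[
 \norm{\tilde a(u)}^2=\mu^2b^2u^2+(\text{affine in }u)+\operatorname{Re}\sum_{\nu\geq1/\ell}c_\nu\e^{-\i\nu u}\,,\qquad\sum|c_\nu|\leq2\mu\ell\,(\norm{a(0)}+\mu\ell)\leq1\,.
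\]
By \eqref{eq:filter}, $I_k=2\mu^2b^2+\mO(\mu^3t_0^3)$. By (e), $\mu t_0^3/b^2\to0$. For large $k$ the modulus of \eqref{eq:test} is therefore at least $\mu^2b^2\geq\mu^3\geq\e^{-C\kappa(\eps)}$. Since $\norm{\vartheta'}_1\leq1$, the claim follows.
\end{proof}

\begin{remark}
By choosing the numbers $R_\nu$ in Remark~\ref{rem:union} large, one can make $\zeta(r)/\log r$ diverge arbitrarily slowly. Hence no single remainder of order $\mO(\eps^\infty)$ is valid for the actual current of all systems in $B_\infty$.
\end{remark}

\begin{remark}\label{rem:gap}
For each $k$ there is an $\eps'\in(0,\eps_k]$ at which the two lowest eigenvalues of $H_{G_k}+\eps'\La_1$ differ by at most $2\mu_k$. By (d) this holds at $\eps_k$ within $\mH'\oplus\mH''$. If a level from the orthogonal complement lies lower at $\eps_k$, then it has crossed the lowest level at a smaller value. The proof of (c) also covers $\mu=0$. Setting all $\mu_k$ to zero thus gives a gapped finite-range $H$ such that $H+\eps'\La_1$ has no gapped ground state for a sequence of values $\eps'\to0$.
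\end{remark}

\appendix

\section{An adiabatic lemma for potentials of small Dirichlet energy}\label{app:adiabatic}

Let $\sH$ be a self-adjoint operator and $\Omega$ a unit vector with $\sH\Omega=0$ and $\sH\geq\gamma(1-P)$, where $P$ is the projection onto $\Omega$. Let $R:=(\sH+\gamma P)^{-1}(1-P)$. We call a set $\mY\ni0$ of commuting bounded self-adjoint operators \emph{admissible} if
\begin{equation}\label{eq:CT}
 \norm{\e^{zY}\Omega}\leq2\,,\qquad\norm{\e^{zY}R\,\e^{-zY}}\leq4/\gamma\qquad\text{for all }Y\in\mY\text{ and }z\in\C,\ |z|\leq2\,.
\end{equation}
The set $\{0\}$ is always admissible.

The GNS Hamiltonian $\sH$ and the cyclic vector $\Omega$ of a gapped ground state are of this form. We identify $\mA$ with its image in this representation. Local operators $A$ preserve the domain of $\sH$, and $[\sH,A]=\mL_HA$. For a function $\varphi$ on $\Z^2$, we write $\nabla\varphi$ for its differences along nearest-neighbor edges.

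\begin{lemma}\label{lem:CT}
Let $H$ be short-range with a gapped ground state $\w_0$. For sufficiently small $c_2>0$ the following set is admissible:
\[
 \mY:=\big\{c_2\,(\La_\varphi-\w_0(\La_\varphi))\ \big|\ \varphi\text{ real and finitely supported},\ \norm{\varphi}_\infty\leq1,\ \norm{\nabla\varphi}_2\leq1\big\}\,.
\]
\end{lemma}
\begin{proof}
The imaginary part of $z$ contributes only unitaries, so let $z\in[-2,2]$. Fix $x_M\in M$ and put $o_M:=\max_{x\in M}|\varphi(x)-\varphi(x_M)|\leq2$. Since $H(M)$ is gauge-invariant, in $\e^{zY}H(M)\e^{-zY}$ we may replace $Y$ by $c_2\sum_{x\in M}(\varphi(x)-\varphi(x_M))n_x$. This operator has norm at most $c_2n|M|o_M$. Taylor's formula gives
\[
 \norm{\e^{zY}H(M)\e^{-zY}-H(M)-z[Y,H(M)]}\leq2\,(zc_2n|M|o_M)^2\,\e^{8c_2n|M|}\norm{H(M)}\,.
\]
By the Cauchy--Schwarz inequality, $o_M^2$ is at most $2\diam M$ times the sum of $|\nabla\varphi|^2$ over the edges in $B_{\diam M}(x_M)$. If $8c_2n\leq a/2$, the short-range condition therefore bounds the sum over $M$ by $Cc_2^2z^2\norm{\nabla\varphi}_2^2$. The first-order term $[Y,\sH]$ is bounded and anti-self-adjoint. For small $c_2$ we conclude that
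\begin{equation}\label{eq:accretive}
 \operatorname{Re}\,\e^{zY}\sH\,\e^{-zY}\geq\gamma(1-P)-\gamma z^2/1000\,.
\end{equation}
Let $F(z):=\log\langle\Omega,\e^{zY}\Omega\rangle$. Then $F\geq0$ and $F(0)=F'(0)=0$. The left-hand side of \eqref{eq:accretive} has expectation zero in $\e^{zY}\Omega$, which gives
\[
 F(2z)-2F(z)\leq-\log(1-z^2/1000)\leq z^2/500\,.
\]
Iterating with $z/2,z/4,\dots$ yields $F(2z)\leq z^2/250$. Hence $\norm{\e^{zY}\Omega-\Omega}^2\leq\e^{F(2z)}-1\leq0.13^2$, and $P_z:=\e^{zY}P\e^{-zY}$ satisfies $\norm{P_z-P}\leq1/3$. By \eqref{eq:accretive}, the real part of $\e^{zY}(\sH+\gamma P)\e^{-zY}$ is at least $\gamma/2$. Its inverse thus has norm at most $2/\gamma$. Since $\norm{1-P_z}\leq4/3$, \eqref{eq:CT} follows.
\end{proof}

For non-zero vectors let $\rd(\psi,\psi'):=\dist(\psi,\C\psi')/\norm{\psi}$. This is the norm distance of the two rank-one projections, and so it is a unitarily invariant metric on rays. Along a $C^1$-curve with $\norm{\psi(u)}\geq1$ we have
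\begin{equation}\label{eq:curve}
 \rd(\psi(u_0),\psi(u_1))\leq\int_{u_0}^{u_1}\dist(\dot\psi(u),\C\psi(u))\,\dd u\,.
\end{equation}
Fix an admissible set $\mY$ and $m\in\N$. We call $Q$ \emph{$m$-small} if $Q=V+Y/m$, where $Y\in\mY$ and $V$ is a self-adjoint contraction that commutes with $\mY$. For scalar functions of time we use the submultiplicative norms
\[
 |s|_l:=\sup_t\sum_{k\leq l}\frac{\rho^k}{k!}|s^{(k)}(t)|\,,\qquad\rho:=\frac{m}{\delta\gamma}\,.
\]
For $s(t)=\eps\chi(\eta t)$ we have $|s|_m\leq\eps\sum_k(C_\chi\rho\,\eta\,m^{\varsigma-1})^k$. Hence
\begin{equation}\label{eq:gevrey}
 |s|_m\leq2\eps\qquad\text{if }m\leq c\,\eta^{-1/\varsigma}\,.
\end{equation}

\begin{lemma}\label{lem:adiabatic}
Let $Q_1,Q_2$ be $m$-small. Let $s_1,s_2\in C^m(\R,\R)$ vanish for $t\leq0$ and satisfy $|s_i|_m\leq\delta\gamma$. Let $U$ be the propagator of $\sH+S(t)$, where $S:=s_1Q_1+s_2Q_2$. There is a non-zero vector $\phi(t)$, which depends on $s_1,s_2,t$ only through the numbers $s_i^{(k)}(t)$ with $k\leq m$, such that
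\[
 \rd(U(t,0)\Omega,\phi(t))\leq\gamma\,t\,\e^{-4m}\qquad\text{for }t\geq0\,.
\]
If $\mY=\{0\}$ and $S$ is constant on $[t,\infty)$, then the ground state $\Psi$ of $\sH+S(t)$ satisfies $\rd(\phi(t),\Psi)\leq\e^{-4m}$.
\end{lemma}
\begin{proof}
For vector-valued functions and $l\leq m$ define
\[
 \norm{\xi}_l:=\sup_t\sum_{j+k\leq l}\frac{\rho^k}{j!\,k!}\,\sup_{Y\in\mY}\norm{Y^j\partial_t^k\xi(t)}\,.
\]
Cauchy's estimate and \eqref{eq:CT} give $\norm{Y^j\Omega}\leq2\,j!\,2^{-j}$ and $\norm{\mathrm{ad}_Y^jR}\leq(4/\gamma)\,j!\,2^{-j}$. H\"older's inequality for the joint spectral measure of $Y,Y'\in\mY$ gives $\norm{Y^jY'\xi}\leq\max\{\norm{Y^{j+1}\xi},\norm{Y'^{\,j+1}\xi}\}$. With the Leibniz rule and $Y^jR=\sum_i\binom ji(\mathrm{ad}^i_YR)Y^{j-i}$ we obtain
\begin{gather*}
 \norm{\Omega}_l\leq4\,,\qquad\norm{R\xi}_l\leq\tfrac8\gamma\norm{\xi}_l\,,\qquad\norm{s\xi}_l\leq|s|_l\norm{\xi}_l\,,\qquad|\langle\Omega,\xi\rangle|_l\leq\norm{\xi}_l\,,\\
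 \norm{Q_i\xi}_{l-1}\leq2\norm{\xi}_l\,,\qquad\norm{S\xi}_{l-1}\leq4\delta\gamma\norm{\xi}_l\,,\qquad\norm{\partial_t\xi}_{l-1}\leq\delta\gamma\norm{\xi}_l\,.
\end{gather*}
Put $E(\xi):=\langle\Omega,S\xi\rangle$ and $\mathcal N(\xi):=(S-E(\xi)-\i\partial_t)\xi$. Then
\[
 \norm{\mathcal N(\xi)-\mathcal N(\xi')}_{l-1}\leq45\,\delta\gamma\,\norm{\xi-\xi'}_l\qquad\text{if }\norm{\xi}_l,\norm{\xi'}_l\leq5\,.
\]
Define $\phi_{-1}:=0$ and $\phi_l:=\Omega-R\,\mathcal N(\phi_{l-1})$. Since $360\,\delta=\e^{-4}$, induction gives
\[
 \norm{\phi_l-\phi_{l-1}}_{m-l}\leq4\e^{-4l}\,,\qquad\norm{\phi_l}_{m-l}\leq5\,.
\]
From $\langle\Omega,\phi_l\rangle=1$ we get $\mathcal N(\phi_l)\perp\Omega$, and therefore $\sH\phi_l=-\mathcal N(\phi_{l-1})$. The vector $\phi:=\phi_{m-1}$ thus satisfies
\begin{equation}\label{eq:residual}
 \norm{(\sH+S-E(\phi)-\i\partial_t)\phi}_0=\norm{\mathcal N(\phi_{m-1})-\mathcal N(\phi_{m-2})}_0\leq\tfrac\gamma2\,\e^{-4m}\,.
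\end{equation}
It is a polynomial in the $s_i^{(k)}(t)$, with $\phi(0)=\Omega$ and $\norm{\phi(t)}\geq1$. The first claim follows from \eqref{eq:curve} for the curve $U(0,t)\phi(t)$.

In the situation of the second claim we have $\dot\phi(t)=0$, $\norm{S}\leq2\delta\gamma$ and $|E(\phi)|\leq20\delta\gamma$. The excited spectrum of $\sH+S(t)$ has distance at least $\gamma/2$ from $E(\phi)$, so \eqref{eq:residual} gives the result.
\end{proof}

\section{The dressing circuit}\label{app:circuit}

In this appendix we prove Proposition~\ref{prop:stat}. Let
\[
 m:=\big\lfloor c_0\min\{\kappa(\eps),\eta^{-1/\varsigma}\}\big\rfloor\,,
\]
where $c_0$ is a small constant for which \eqref{eq:gevrey} holds. For $m=0$ the proposition follows from Lemma~\ref{lem:basic}, so let $m\geq1$. Let $r$ be the smallest positive multiple of $4$ with
\begin{equation}\label{eq:r}
 \zeta(r/4)\geq2c_1(\rho+1)+2m\,.
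\end{equation}
Then $\rho\leq Cr$ and $\zeta(r/4)\leq Cm$, with $C$ independent of $c_0$. In particular, every fixed power of $r$ is at most $C\e^{m/4}$. We tile $\Z^2$ by the blocks $X_i:=ri+\{0,\dots,r-1\}^2$, $i\in\Z^2$. We work in the GNS representation of $\w_0$. In the short-range case $\mY$ is the set of Lemma~\ref{lem:CT}, and otherwise $\mY=\{0\}$.

\begin{lemma}\label{lem:small}
If $c_0$ is small enough, there is a number $\Xi$ with $2\eps\,\Xi\leq\delta\gamma$ and the following property. If $v=f\sum_{i\in I}\lambda_i1_{X_i}$ with $|I|\leq49$ and $\lambda_i\in[0,1]$, then $\La_v=\Xi\,Q+\mathrm{const}$ with an $m$-small $Q$.
\end{lemma}
\begin{proof}
In the case of $B_\zeta$ take $\Xi:=49\,n\norm{f}_\infty r^2\geq\norm{\La_v}$. For small $c_0$, concavity gives
\[
 \zeta(r/4)\leq Cc_0\,\zeta(\eps^{-1/2})\leq\zeta(Cc_0\,\eps^{-1/2})\,.
\]
Since $\zeta$ is strictly increasing, $\eps\,\Xi\leq Cc_0^2$.

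In the short-range case $r\leq Cm$. The function $v$ jumps only at block boundaries and near $\Gamma_f$, so $\norm{\nabla v}_1\leq Cm$. Let $\varphi(x)$ be the average of $v$ over $B_w(x)$, with $w:=\lceil m^{1/3}\rceil$. Then $\norm{\varphi}_\infty\leq C$ and
\[
 \norm{v-\varphi}_1\leq2w\norm{\nabla v}_1\leq Cm^{4/3}\,,\qquad\norm{\nabla\varphi}_2^2\leq\norm{\nabla\varphi}_\infty\norm{\nabla\varphi}_1\leq\frac{Cm}{w}\leq Cm^{2/3}\,.
\]
Thus $\norm{\La_{v-\varphi}}\leq Cm^{4/3}$ and $\La_\varphi=Cm^{1/3}Y+\mathrm{const}$ with $Y\in\mY$. We can take $\Xi=Cm^{4/3}$, and then $\eps\,\Xi\leq Cc_0^{4/3}$.
\end{proof}

Lemma~\ref{lem:adiabatic} therefore applies whenever the potential is switched on in at most $49$ blocks. To reach arbitrary regions we add one block at a time.

Color the indices $i\in\Z^2$ with the numbers $1,\dots,4$ according to their class modulo $2\Z^2$. Write $j\prec i$ if $|i-j|=1$ and $j$ has a lower color than $i$. A finite set $I$ of indices is \emph{closed} if $j\prec i\in I$ implies $j\in I$. The smallest closed set containing a given index has at most $49$ elements. One can pass from a closed set to a larger one through closed sets, by adding the missing indices in order of increasing color.

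For closed $I$ let $v_I:=f\sum_{i\in I}1_{X_i}$. Let $U^I$ be the propagator of $\sH+s(t)\La_{v_I}$, so that $\alpha^{v_I}_{t,t'}A=U^I(t,t')AU^I(t',t)$. Put $\Psi^I(t):=U^I(t,0)\Omega$.

Let $X_i'$ and $X_i''$ be the neighborhoods of $X_i$ of radius $r/4$ and $r/2$. Note that $X_i''\cap X_j'=\emptyset$ for $|i-j|\geq2$. We say that $i$ \emph{extends} $I$ if $i\notin I$ and both $I$ and $I\cup\{i\}$ are closed. The neighbors of $i$ in $I$ are then exactly the $j\prec i$. Hence the restriction of $v_I$ to $X_i''$ is the same for all sets $I$ that $i$ extends.

Let $\theta$ be the convolution of $1_{(-\infty,0]}$ with $m+1$ copies of the uniform probability density on $[0,\rho/(m+1)]$. Then $\theta\in C^m$, $\theta=1$ on $(-\infty,0]$ and $\theta=0$ on $[\rho,\infty)$. Moreover $|\theta^{(k)}|\leq(2(m+1)/\rho)^k$ for $k\leq m$, so that $|\theta|_m\leq\e^{2m+2}$. Suppose that $i$ extends $I$. With $N_i:=\La_{f1_{X_i}}$ and $v_\lambda:=v_I+\lambda f1_{X_i}$, $\lambda\in[0,1]$, define
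\begin{equation}\label{eq:gate}
 G_i(t,\lambda):=\int_t^{t+\rho}\theta(u-t)\,s(u)\,\alpha^{v_\lambda,X_i'}_{t,u}N_i\,\dd u\,,\qquad\partial_\lambda W_i=\i\,G_iW_i\,,\qquad W_i(t,0)=1\,.
\end{equation}
The gate $W_i(t):=W_i(t,1)$ is a gauge-invariant unitary in $\mA_{X_i'}$ and does not depend on $I$. It equals $1$ for $t=-\rho$ and is independent of $t$ for $t\geq\eta^{-1}$.

Let $\Phi^I(t):=\prod_{i\in I}W_i(t)\,\Omega$, where gates of lower color act first. Gates with $|i-j|\geq2$ commute. Hence $\Phi^{I\cup\{i\}}=W_i\,\Phi^I$ whenever $i$ extends $I$.

In the next two lemmas $T\geq1$, the times $t,t'$ lie in $[-\rho,T]$, and $\mathcal R$ denotes any quantity bounded by $C(T+r)^p\e^{-m}$.

\begin{lemma}\label{lem:few}
If $I$ is closed and $|I|\leq49$, then $\rd(\Psi^I(t),\Phi^I(t))\leq\mathcal R$.
\end{lemma}
\begin{proof}
It suffices to show that $\rd(\Psi^{I\cup\{i\}}(t),W_i(t)\Psi^I(t))\leq\mathcal R$ if $i$ extends $I$ and $|I|\leq48$. Let $U$ be the propagator for the potential $v_\lambda$, and let $\Psi(t):=U(t,0)\Omega$. Duhamel's formula gives
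\begin{equation}\label{eq:dlambda}
 \partial_\lambda\Psi(t)=-\i\,\xi+\i\,\widetilde G\,\Psi(t)\,,\qquad\xi:=\int_\R\theta(u-t)\,s(u)\,U(t,u)N_i\Psi(u)\,\dd u\,.
\end{equation}
Here $\widetilde G$ is defined like $G_i(t,\lambda)$, but with the unrestricted dynamics $\alpha^{v_\lambda}$. By Lemma~\ref{lem:LR} and \eqref{eq:r}, $\norm{\widetilde G-G_i}\leq\mathcal R$.

We claim that $\dist(\xi,\C\Psi(t))\leq\mathcal R$. Add the term $z\,\theta(u-t)s(u)N_i$ to the Hamiltonian at time $u$, where $z:=\e^{-2m-2}$, and call the new solution $\Psi_z$. Since $|z\,\theta(\cdot-t)s|_m\leq2\eps$, Lemmas~\ref{lem:adiabatic} and~\ref{lem:small} apply to both $\Psi$ and $\Psi_z$. At the time $t_1:=t+\rho$ the two Hamiltonians agree together with their first $m$ derivatives. Hence
\[
 \rd(\Psi_z(t_1),\Psi(t_1))\leq2\gamma\,t_1\e^{-4m}\,.
\]
On the other hand, the Dyson expansion gives
\[
 \norm{\Psi_z(t_1)-\Psi(t_1)+\i z\,U(t_1,t)\xi}\leq(z\,t_1\norm{N_i})^2\,.
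\]
Combining the two estimates and dividing by $z$ proves the claim.

By \eqref{eq:gate} and \eqref{eq:dlambda}, the $\lambda$-derivative of $W_i(t,\lambda)^*\Psi(t)$ is parallel to this vector up to $\mathcal R$. Now use \eqref{eq:curve}.
\end{proof}

\begin{lemma}\label{lem:many}
For every closed $I$ it holds that $\rd(\Psi^I(t),\Phi^I(t))\leq|I|\,\mathcal R$.
\end{lemma}
\begin{proof}
Both vectors equal $\Omega$ at time $-\rho$. By summing over time steps, it suffices to show for $|t-t'|\leq1$ that
\[
 e(I):=\rd\big(U^I(t,t')\Phi^I(t'),\Phi^I(t)\big)\leq|I|\,\mathcal R\,.
\]
Let $i$ extend $I$, let $J:=I\cup\{i\}$, and define the unitary
\[
 Z^I:=W_i(t)^*\,V(t')\,\alpha^{v_I}_{t,t'}(W_i(t'))\,,\qquad V(u):=U^J(t,u)U^I(u,t)\,.
\]
Then $e(J)=\rd(Z^IU^I(t,t')\Phi^I(t'),\Phi^I(t))$, and therefore
\begin{equation}\label{eq:step}
 \big|e(J)-\rd(Z^I\Phi^I(t),\Phi^I(t))\big|\leq e(I)\,.
\end{equation}
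The unitary $V$ solves $\dot V(u)=\i s(u)V(u)\,\alpha^{v_I}_{t,u}(N_i)$ with $V(t)=1$. Replace $\alpha^{v_I}$ by $\alpha^{v_I,X_i''}$ in this equation and in the definition of $Z^I$. The result is a unitary $Z_i\in\mA_{X_i''}$ that does not depend on $I$. By Lemma~\ref{lem:LR}, $\norm{Z^I-Z_i}\leq\mathcal R$.

Let $J_0$ be the smallest closed set containing $i$, and let $I_0:=J_0\setminus\{i\}\subseteq I$. Then $i$ extends $I_0$. Lemma~\ref{lem:few} gives $e(I_0),e(J_0)\leq\mathcal R$. By \eqref{eq:step} for $I_0$,
\[
 \rd(Z_i\Phi^{I_0}(t),\Phi^{I_0}(t))\leq\mathcal R\,.
\]
The vector $\Phi^I(t)$ arises from $\Phi^{I_0}(t)$ by applying the gates $W_j(t)$ with $j\in I\setminus I_0$. These indices satisfy $|i-j|\geq2$, so the gates commute with $Z_i$. The last estimate therefore holds unchanged with $I$ in place of $I_0$. Now \eqref{eq:step} gives $e(J)\leq e(I)+\mathcal R$, uniformly in $I$ and $i$. Since $e(\emptyset)=0$, the lemma follows.
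\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stat}]
Let $t\geq\eta^{-1}$, $T:=t+1$, $t'\in[t,T]$ and $L:=\lceil\e^{m/4}\rceil$. Choose a closed $I$ with $|I|\leq CL^2$ whose blocks cover $B_L(x)$. By \eqref{eq:duhamel} and Lemma~\ref{lem:basic}(i) and (iii),
\[
 |\w_{t'}(A)-\langle\Psi^I(t'),A\Psi^I(t')\rangle|\leq Ct^p\norm{A}_{3,x}\sum_{|y|>L}(1+|y|)^{-3}\leq Ct^pL^{-1}\norm{A}_{3,x}\,.
\]
Since $\Phi^I(t')=\Phi^I(t)$, Lemma~\ref{lem:many} gives
\[
 |\w_{t'}(A)-\w_t(A)|\leq Ct^p\big(L^{-1}+L^2r^p\e^{-m}\big)\norm{A}_{3,x}\leq Ct^p\e^{-m/4}\norm{A}_{3,x}\,.
\]
The derivative of $t'\mapsto\w_{t'}(A)$ is $\w_{t'}(\i\mL_{H+\eps\La_f}A)$. By Lemma~\ref{lem:basic}, the second derivative is at most $C\norm{A}_{\nu,x}$ for some $\nu\geq3$. Taylor's formula with $t'=t+\e^{-m/8}$ yields $|\w_t(\mL_{H+\eps\La_f}A)|\leq Ct^p\e^{-m/8}\norm{A}_{\nu,x}$.
\end{proof}

\section{Construction of the resonant cells}\label{app:cell}

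The finite-range cell is made of rows. Each row can move a charge of order $w$ across the step at an energy cost of order $w^{-3}$. We first describe a row as a graph.

Let $w\geq2$ and $\Sigma:=\bigcup_{l=1}^w\{0,1\}^l$. Put $\varpi_1:=1/2$ and $\varpi_l:=1/(2w-2)$ for $l\geq2$. Give a string $\beta$ of length $l$ the probability $\pi(\beta):=\varpi_l2^{-l}$. The string $o:=(0)$ has probability $1/4$. Two distinct strings are joined by an edge if one arises from the other by exchanging two adjacent bits, by flipping the last bit, or by prefixing a $0$. Define $\mathsf h\geq0$ on $\ell^2(\Sigma)$ by
\[
 \langle\sqrt\pi F,\mathsf h\sqrt\pi F\rangle=\mathcal D(F):=\sum_{\text{edges }\{\beta,\beta'\}}\min\{\pi(\beta),\pi(\beta')\}\,|F(\beta)-F(\beta')|^2\,.
\]

\begin{lemma}\label{lem:row}
The kernel of $\mathsf h$ is spanned by $\sqrt\pi$, and the gap is at least $1/(10w^3)$.
\end{lemma}
\begin{proof}
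Let $\norm{\cdot}_{(l)}$ be the $L^2$-norm for the uniform probability on $\{0,1\}^l$, and let $F_l$ be the mean of $F$ on this set. Put $a_l:=\sum_\iota\norm{F\circ\iota-F}_{(l)}^2$, where $\iota$ runs over the $l-1$ adjacent exchanges and the flip of the last bit. Put $b_1:=0$ and $b_l:=\norm{F(0,\cdot)-F}^2_{(l-1)}$. Then
\[
 \mathcal D(F)=\tfrac12\sum_l\varpi_l(a_l+b_l)\,,\qquad\text{and hence}\qquad\sum_l(a_l+b_l)\leq4w\,\mathcal D(F)\,.
\]
The flip of any one bit is a product of the maps $\iota$ in which each occurs at most twice. It therefore changes $F$ by at most $2\sqrt{la_l}$ in the norm $\norm{\cdot}_{(l)}$. The Poincar\'e inequality on the cube gives $\norm{F-F_l}_{(l)}^2\leq l^2a_l$. The bound for the first bit gives $|F_l-F_{l-1}|\leq\sqrt{la_l}+\sqrt{b_l}$, and thus $|F_l-F_1|^2\leq8w^3\mathcal D(F)$. Altogether
\[
 \operatorname{Var}_\pi F\leq\sum_l\varpi_l\big(\norm{F-F_l}^2_{(l)}+|F_l-F_1|^2\big)\leq(2w^2+8w^3)\,\mathcal D(F)\,.\qedhere
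\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
\emph{The geometry.} On each site choose orthonormal one-particle states $\mathtt S,\mathtt P$ and orthonormal three-particle states $\mathtt V,\mathtt O$. The matrix units between these four states are even operators, so no fermionic signs occur.

Let $2\leq w<\ell$ and $K:=3\ell$. The \emph{spine} $z_1,\dots,z_{K+1}$ is the lattice path that runs from $(-1,2\ell)$ down to $(-1,\ell)$, then left to $(-\ell,\ell)$, and then down to $z_{K+1}=(-\ell,-1)$. For $j\leq\ell$, the $j$th \emph{row} is the horizontal segment $-w-1\leq x_1\leq w$ through $z_j$. The spine and the rows, with their own edges, form a tree $G$. Only $z_{K+1}$ lies in the lower half-plane.

The reference configuration $|0\rangle$ has $\mathtt V$ at $z_{K+1}$ and at all sites with $x_1\geq0$, and it has $\mathtt S$ elsewhere. Let $e_x$ project onto the orthogonal complement of the reference state at $x$, and call $x$ excited if $e_x=1$. With $u_0:=1+192/\delta$, and with $u_1\in[3,97]$ to be chosen, let
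\[
 D:=u_0\Big(\sum_{x\in G}e_x-\sum_{\text{edges }\{x,y\}}e_xe_y\Big)-(u_0-u_1)\,e_{z_{K+1}}\,.
\]
Since $G$ is a tree, the bracket counts the connected components of the excited set. Thus $D\geq3(1-|0\rangle\langle0|)$. In both cases $H_G$ will be the sum of $D$, of non-negative terms, and of a coupling of norm at most $\mu\leq1$. Its second eigenvalue is then at least $2$, as required in (c).

\emph{The class $B_\zeta$.} Let $\ell$ be the smallest integer with $u_1:=2\eps\ell^2\geq3$, and let $w:=\ell-1$. Let $|1\rangle$ arise from $|0\rangle$ by the changes $\mathtt S\to\mathtt O$ and $\mathtt V\to\mathtt P$ on the rows and on $z_K,z_{K+1}$, and $\mathtt S\to\mathtt P$ on the rest of the spine. This preserves the particle number, lowers $\La_1$ by $2\ell^2$ and raises $\La_2$ by $2$. Set
\[
 \Theta:=|1\rangle\langle0|\,,\qquad\mu:=\e^{-\zeta(2\ell+1)}\,,\qquad H_G:=D-\mu(\Theta+\Theta^*)\,.
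\]
Since $\diam G=2\ell+1\leq C\eps^{-1/2}$, properties (a)--(e) hold with $\mH'=\C|0\rangle$, $\mH''=\C|1\rangle$, $E=0$ and $b=1$.

\emph{The finite-range Hamiltonian.} Let $\ell:=10^5w^3$, where $w$ is the smallest integer with $\eps\ell w\geq24$. For small $\eps$ we have $\eps\ell w\leq48$, and $\ell$ is of order $\eps^{-3/4}$.

We encode a string $\beta\in\Sigma$ of length $l$ in a row as follows. Replace each $0$ by $\mathtt P$ and each $1$ by $\mathtt{OP}$, and let the resulting word begin at $x_1=-l$. Fill the row with $\mathtt S$ on its left and with $\mathtt V$ on its right. If $\beta$ contains $|\beta|$ ones, the word ends at $x_1=|\beta|-1$. The excited sites of the row thus form an interval that contains its spine site.

To each row we attach the terms $|\xi\rangle\langle\xi|$ for the following vectors, where $X\in\{\mathtt S,\mathtt P\}$ and $Y\in\{\mathtt O,\mathtt P\}$:
\[
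 \xi=|X\mathtt{POP}\rangle-|X\mathtt{OPP}\rangle\,,\qquad\xi=|X\mathtt{PVV}\rangle-|X\mathtt{OPV}\rangle\,,\qquad\xi=\sqrt{\tfrac{\varpi_{l+1}}{2\varpi_l}}\,|\mathtt{SS}Y\rangle-|\mathtt{SP}Y\rangle\,.
\]
The first two are placed on every four consecutive sites of the row. The third has its middle letter at $x_1=-l-1$, for $1\leq l<w$. These terms conserve the particle number and annihilate the reference row. They realize the three kinds of edges of $\Sigma$, so their sum acts as $\mathsf h$ on encoded strings.

Let $q(\beta)\leq w$ be the number of letters $\mathtt P$ at $x_1\geq0$. Every $\mathtt O$ is followed by a $\mathtt P$, so $q(\beta)\geq|\beta|/2$. Hence
\begin{equation}\label{eq:charge}
 \sum_\beta\pi(\beta)\,q(\beta)\geq\tfrac14\sum_l\varpi_l\,l\geq w/16\,.
\end{equation}

The rows are activated one after the other by a clock on the spine. For $1\leq k<K$ let
\[
 \Theta_k:=e_{z_{k-1}}\,|\mathtt P\rangle\langle\mathtt S|_{z_k}\prod_y(1-e_y)\,,\qquad\text{and let}\qquad\Theta:=e_{z_{K-1}}\,|\mathtt{OP}\rangle\langle\mathtt{SV}|_{z_K,z_{K+1}}\,.
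\]
Here $e_{z_0}:=1$, and $y$ runs over the tree neighbors of $z_k$ other than $z_{k-1}$. We define
\[
 H_G:=D+(\text{row terms})+\sum_{k<K}\big(\Theta_k^*\Theta_k+\Theta_k\Theta_k^*-\Theta_k-\Theta_k^*\big)-\mu(\Theta+\Theta^*)\,.
\]
Each summand in the sum over $k$ is non-negative, and (a) holds.

For $0\leq k<K$ let $\mH_k$ be spanned by the following configurations. The rows $j\leq\min\{k,\ell\}$ carry encoded strings, the sites $z_j$ with $\ell<j\leq k$ carry $\mathtt P$, and all other sites are in the reference state. Put $\mH':=\bigoplus_{k<K}\mH_k$ and $\mH'':=\Theta\mH_{K-1}$. On $\mH'\oplus\mH''$, the operator $\Theta_k$ maps $\mH_{k-1}$ to $\mH_k$ and vanishes on the other summands. For $k\leq\ell$ it creates the string $o$ in row $k$, and its adjoint removes it. The space $\mH'\oplus\mH''$ is invariant, and (b) holds with $Q=2\sum_jq_j$, where the sum runs over the active rows.

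The excited set is always connected. So $D=u_0$ on $\mH_k$ for $k\geq1$, and $D=u_1$ on $\mH''$. In particular $H'\geq u_0(1-|0\rangle\langle0|)$ and $\langle0|H'|0\rangle=1$, which completes (c). Since $Q|0\rangle=0$, we also have $H'-\eps Q\geq(u_0-96)(1-|0\rangle\langle0|)$. Hence $E\in[0,1]$ and $|\langle0|\Psi'\rangle|\geq1/2$.

\emph{The resonance.} On $\mH''$ we have $H''-\eps Q=u_1+\sum_{j\leq\ell}(\mathsf h-2\eps q)_j$. By Lemma~\ref{lem:row} the gap of $\mathsf h$ is at least $10^4/\ell$, while $0\leq2\eps q\leq96/\ell$. So $\mathsf h-2\eps q$ has a gap of at least $1/\ell$. By \eqref{eq:charge}, its lowest eigenvalue is $-E_1/\ell$ with $E_1\in[3,96]$. Since $H'$ does not depend on $u_1$, the choice $u_1:=E+E_1$ gives (d). Here $\Psi''=\phi^{\otimes\ell}$, where $\phi$ is the ground state of $\mathsf h-2\eps q$.

\emph{The tunneling amplitude.} All off-diagonal matrix elements in the basis of configurations are non-positive. By the Perron--Frobenius theorem we can choose $\phi$ and $\Psi'$ with non-negative entries. The bounds above give $1-\langle\phi,\sqrt\pi\rangle^2\leq96\cdot10^{-4}$. Hence $\norm{\phi-\sqrt\pi}\leq1/4$ and $\phi(o)\geq1/4$.

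Let $\mathbf h$ be the operator on $\mH'$ that is the sum of $\mathsf h-2\eps q$ over the active rows. The remaining diagonal terms of $H'$ are at most $u_0+2$. Entrywise we therefore have
\[
 \Psi'=\e^{-K(H'-\eps Q-E)}\Psi'\geq\tfrac12\,\e^{-K(u_0+2)}\,\e^{-K(\mathbf h-\sum_k\Theta_k)}|0\rangle\,.
\]
By the Dyson expansion, the component of $\e^{-K(\mathbf h-\sum_k\Theta_k)}|0\rangle$ in $\mH_{K-1}$ is
\[
 \int_{0<t_1<\dots<t_{K-1}<K}\ \bigotimes_{j\leq\ell}\e^{-(K-t_j)(\mathsf h-2\eps q)}|o\rangle\ \dd t_1\cdots\dd t_{K-1}\,.
\]
The integrand has overlap at least $\phi(o)^\ell$ with $\phi^{\otimes\ell}$, and the simplex has volume at least $1$. Thus
\[
 b\geq\tfrac12\,\e^{-3\ell(u_0+2)}\,4^{-\ell}\geq\e^{-C_0\ell}
\]
with a numerical constant $C_0$. The choice $\mu:=\e^{-3C_0\ell}$ gives (e).
\end{proof}

\end{document}
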